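# When does a coset contain as few solutions to $x^n=1$ as possible?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Frobenius conjecture (the Iiyori–Yamaki theorem) from groups to cosets. Suppose that a coset of a finite normal subgroup $H$ contains exactly $\mathrm{GCD}(n,|H|)$ solutions to $x^n=1$. Then these solutions form a coset of a normal subgroup of $H$, apart from one exceptional situation at the prime 2, where counterexamples exist. We deduce analogues for systems of equations and for crossed homomorphisms.

## 0. Introduction

Frobenius left both a theorem and a conjecture on the equation $x^n=1$.

**Frobenius theorem** [Frob95]. *In a finite group $G$, the number of solutions to $x^n=1$ is a multiple of $\mathrm{GCD}(n,|G|)$.*

The conjecture concerns the case where this number is as small as possible. Zemlin [Zem54] reduced it to simple groups, and the proof was completed in 1991 by means of the classification of finite simple groups.

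**Iiyori–Yamaki theorem** [IiYa91]. *If $n$ divides $|G|$ and $x^n=1$ has exactly $n$ solutions in $G$, then they form a normal subgroup.*

The divisibility theorem has been extended much further. Here is one of the first extensions.

**Hall theorem** [Hall36] (see also [BKV19], Section 4). *If $H$ is a normal subgroup of a finite group, then the number of solutions to $x^n=1$ in any coset of $H$ is a multiple of $\mathrm{GCD}(n,|H|)$.*

Brusyanskaya, Klyachko, and Vasil'ev [BKV19] obtained a version for arbitrary systems of equations, which also contains the theorems of Solomon and Iwasaki. As far as we know, the Frobenius *conjecture* has not been extended in the same way. The closest work is that of Murai and Takegahara [MuTa04]. They showed that a Sylow $p$-subgroup of $H$ is very restricted when the number in the Hall theorem lacks an extra factor $p$.

We prove the conjecture for cosets.

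**Theorem 1.** *Let $H$ be a normal subgroup of a finite group $G$, and put $d=\mathrm{GCD}(n,|H|)$. Suppose that a coset of $H$ contains exactly $d$ solutions to $x^n=1$. Then these solutions form a coset of a normal subgroup of $H$, unless both of the following conditions hold:*

- *$d$, $|H|/d$, and the order of the coset in $G/H$ are all even;*
- *the Sylow 2-subgroups of $H$ are dihedral, semidihedral, or generalised quaternion.*

For the trivial coset, this is the Iiyori–Yamaki theorem. There are no exceptions if $n$ is odd, or if $d$ is a Hall divisor of $|H|$.

The exception cannot be removed. The odd permutations in $S_5$ with $x^{10}=1$ are the ten transpositions, but $A_5$ has no normal subgroup of order ten. More generally, let $q\equiv\varepsilon\pmod 4$, where $\varepsilon=\pm1$, and put $n=q(q-\varepsilon)/2$. The solutions in $\mathrm{PGL}_2(q)\setminus\mathrm{PSL}_2(q)$ are exactly the $n$ involutions of this coset, and $\mathrm{PSL}_2(q)$ has no normal subgroup of order $n$.

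Now consider a system of equations over a finite group in unknowns $x_1,\dots,x_m$. Suppose that the exponent sum of $x_1$ in each equation is a multiple of a positive integer $n$. After an invertible change of variables, this holds for any positive divisor $n$ of the invariant factor $\Delta_m/\Delta_{m-1}$ used in [BKV19]. Let $C$ be the centraliser of the coefficients. By [BKV19], the number of solutions is a multiple of $d=\mathrm{GCD}(n,|C|)$.

**Theorem 2.** *Suppose that the system has exactly $d$ solutions and that $d$ or $|C|/d$ is odd. Let $(a_1,\dots,a_m)$ be a solution. Then there are subgroups $N\trianglelefteq D\le C$, normalised by $a_1$, such that $|C:D|\,|N|=d$ and the solutions are exactly the tuples*
$$(a_1h,\ a_2,\ \dots,\ a_m)^c,\qquad h\in N,\ c\in C.$$

The subgroup $D$ is needed. For example, the system
$$x^{440}=1,\qquad [x,y]=1,\qquad y^2=-1$$
has $110\cdot4=440$ solutions in $\mathrm{SL}_2(11)$, and this group of order 1320 has no subgroup of order 440.

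Both results rest on the main theorem (Section 1), which deals with the $\pi$-elements of a coset. Theorems 1 and 2 are deduced in Sections 2 and 3, and Section 4 treats crossed homomorphisms. The main theorem is proved in Section 5. Section 6 contains open questions, and the last section proves a counting lemma for algebraic groups.

We use the classification of finite simple groups and the Iiyori–Yamaki theorem (for Hall divisors only). We do not classify the exceptions to Theorem 1.

**Notation and conventions.** We write $x^y=y^{-1}xy$. For a set of primes $\pi$, the symbols $n_\pi$ and $x_\pi$ denote the $\pi$-parts of an integer $n$ and of an element $x$ of finite order. The four-group is regarded as dihedral. Two standard facts are used without comment:

- a set on which a $p$-group acts has the same size modulo $p$ as the set of fixed points;
- under a coprime action, each fixed coset of an invariant normal subgroup contains a fixed element.

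## 1. Main theorem

Let $H\trianglelefteq G$ and $t\in G$. When studying the coset $Ht$, we may assume that $G=H\langle t\rangle$. The coset is then invariant under conjugation. An element $x$ lies in it if and only if $x_p\in Ht_p$ and $x_{p'}\in Ht_{p'}$.

If $t$ is a $\pi$-element, put
$$r(H,t)=\frac{\text{the number of $\pi$-elements in }Ht}{|H|_\pi}.$$
This is a positive integer by the Hall theorem.

**Main theorem.** *If $r(H,t)=1$, then the $\pi$-elements of $Ht$ generate a $\pi$-group. Consequently, they form a coset of a normal Hall $\pi$-subgroup of $H$.*

The second assertion follows from the first, because the generated group meets $H$ in a normal $\pi$-subgroup of order at least $|H|_\pi$.

We also need the following fact.

**Brauer lemma** [Bra69]. *If an element $x$ normalises a finite subgroup $V$, then $(vx)^{|V|}$ is conjugate to $x^{|V|}$ by an element of $V$, for each $v\in V$.*

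Let $X=X_n$ be the set of solutions to $x^n=1$ in $Ht$, and suppose that $t\in X$. By the Brauer lemma, $Vx\subseteq X$ whenever $x\in X$ normalises a subgroup $V\le H$ of order dividing $n$.

We call a prime divisor $p$ of $n$ *full* if $n_p\ge|H|_p$, and *partial* otherwise.

**Lemma 1.** *If there are no partial primes and $\pi$ is the set of prime divisors of $n$, then $X$ is the set of all $\pi$-elements of $Ht$.*

**Proof.** Let $x\in Ht$ be a $\pi$-element and let $p\in\pi$. Choose a Sylow $p$-subgroup $P$ of $H$ normalised by $t_p$. Then $x_p$ is conjugate to an element of $Pt_p$, so $x_p^{n_p}=1$ by the Brauer lemma. ∎

Part (b) of the next lemma is due to Murai and Takegahara [MuTa04]. The partition used in the proof comes from [Bra69] and [KM17].

**Lemma 2.** *Suppose that $|X|=\mathrm{GCD}(n,|H|)$ and that $p$ is partial. Let $n_p=p^j$, and let $P$ be a Sylow $p$-subgroup of $H$. Let $X^P$ be the set of $x\in X$ such that $x$ normalises $P$ and $x_{p'}$ centralises $P$. Then*

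(a) *$|X|\equiv|X^P|\pmod{p^{j+1}}$; in particular, $X^P\ne\emptyset$;*

(b) *either $P$ is cyclic, or $p=2$ and $P$ is dihedral, semidihedral, or generalised quaternion.*

**Proof.** Since $|P|>p^j$, we have
$$p^{j+1}\ \text{ divides }\ |P:Q|\cdot\mathrm{GCD}(p^j,|Q|)\quad\text{for each proper subgroup }Q<P.\tag{1}$$

(a) For $x\in G$, let $P_x$ be the largest subgroup of $P$ normalised by $x$. Then $P_{x'}=P_x$ for all $x'\in P_xx$, so the sets $P_xx$ partition $G$.

The group $P$ permutes these sets by conjugation, and the stabiliser of $P_xx$ is $P_x$. Indeed, if $g\in P$ stabilises $P_xx$, then $x$ normalises $\langle P_x,g\rangle$. By the Hall theorem and (1), each orbit with $P_x\ne P$ contains a multiple of $p^{j+1}$ solutions.

It remains to consider the cosets $Px$ with $x\in X\cap N_G(P)$. Put $u=x_p$ and $y=x_{p'}$. The $p'$-part of each element of $Px$ is $P$-conjugate to $y$. Hence
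$$|X\cap Px|=|P:C_P(y)|\cdot\bigl|\{v\in C_P(y)u \mid v^{p^j}=1\}\bigr|.$$
This is divisible by $p^{j+1}$ unless $y$ centralises $P$, which proves (a).

(b) By (a), there is $x\in X^P$, with $p$-part $u$, for which the size of
$$\Omega=\{v\in Pu\mid v^{p^j}=1\}$$
is not divisible by $p^{j+1}$.

Suppose that (b) fails. By a standard lemma on $p$-groups ([Ber08], Lemma 1.4), $P$ contains a subgroup $E\cong(\mathbb Z/p\mathbb Z)^2$ that is normal in $R=P\langle u\rangle$. If $p=2$, then $C_P(E)\neq E$, since otherwise $P$ would be dihedral.

Choose $V\trianglelefteq R$ of order $p^{j+1}$ with $E\le V\le P$. If $p^j=2$, choose it inside $C_P(E)$, so that it is abelian. We claim that $|\Omega\cap Vv|$ is divisible by $p^{j+1}$ for each $v\in\Omega$, which is a contradiction.

Let $p^j>2$ and $w\in V$. The Brauer lemma in $R/E$ gives $(wv)^{p^{j-1}}\in Ev_1$, where $v_1$ is conjugate to $v^{p^{j-1}}$. The group $E\langle v_1\rangle$ has exponent $p$. For odd $p$, this is because it has class at most two and is generated by elements of order $p$. For $p=2$, the element $v_1$ is a square in $R$ and therefore centralises $E$. Hence $Vv\subseteq\Omega$.

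Let $p^j=2$. Then $|\Omega\cap Vv|$ is the order of the kernel of the endomorphism $w\mapsto ww^v$ of $V$. If $v$ centralises $E$, this kernel contains $E$. Otherwise the image lies in the group $C_E(v)$ of order two. In both cases the order of the kernel is divisible by four. ∎

## 2. Proof of Theorem 1

We use induction on $n|H|$. Assume that $|X|=d$ and that the coset is not exceptional. It suffices to find a subgroup $N\le H$ of order $d$ normalised by some $x\in X$. Indeed, then $X=Nx$ by the Brauer lemma, and $N=XX^{-1}$ is normal.

If there are no partial primes, the assertion follows from Lemma 1 and the main theorem.

**Step 1: the prime 2 is partial and the coset has odd order.**

The set $X_{n/2}\subseteq X$ contains $t_{2'}$, so its size is $d/2$ or $d$. Since $|X_{2n}|$ is a multiple of $2d$, there is an element $x\in X_{2n}\setminus X$. Then $x_2^2x_{2'}\in X\setminus X_{n/2}$. Hence $|X_{n/2}|=d/2$.

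By induction, $X_{n/2}$ is a coset of a normal subgroup $N_0$. By the Brauer lemma, $X=X_{n/2}\cup N_0x$ for some $x$. Both cosets are invariant under conjugation, so they are central in $G/N_0$.

The elements $x_{2'}$ and $x_2^2x_{2'}$ lie in $X_{n/2}$. Therefore $x_2N_0$ is a central involution of $G/N_0$, and we can take $N=N_0\langle x_2\rangle$.

**Step 2: a reduction for the remaining cases.**

If 2 is partial, put $p=2$. Otherwise, let $p$ be any partial prime. By Lemma 2 and the hypothesis, the Sylow subgroups of $H$ are cyclic for all partial primes.

Write $n=p^jn'$ and $d=p^jd'$, where $p\nmid n'$. Choose $t\in X^P$, let $U$ be the subgroup of order $p^j$ in $P$, and put $K=O_{p'}(H)$. It suffices to prove that
$$\mathrm{GCD}(n,|K|)=d'.\tag{2}$$

Indeed, the $p^j$ cosets $Kzt$, where $z\in U$, are distinct, and each contains the solution $zt$. By (2) and the Hall theorem, each contains at least $d'$ solutions, and hence exactly $d'$.

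The prime 2 is not partial for $K$. So, by induction, $K$ has a normal subgroup $N_K$ of order $d'$. This subgroup is characteristic, because its intersection with each Sylow subgroup of $K$ is determined by its order. Thus $N=N_KU$ is as required.

Equality (2) is obvious if $H$ has a normal $p$-complement. By Burnside's theorem, this settles the case $p=2$.

From now on $p$ is odd and 2 is not partial. Let $Z$ be the subgroup of order $p$ in $P$, and put
$$A=N_H(Z),\qquad e=|A:C_H(Z)|.$$
By Burnside's theorem again, we may assume that $e>1$. The same theorem gives $C_H(Z)=K_0\rtimes P$ with $K_0$ a $p'$-group. So $\bar A=A/K_0=P\rtimes E$, where $E$ has order $e<p$ and acts on $P$ without nontrivial fixed points.

**Step 3: counting solutions by their $p$-parts.**

Put $u=t_p$, $y=t_{p'}$, and
$$Y=\{y'\in Hy\mid (y')^{n'}=1\},\qquad Y_0=Y\cap K_0y.$$
For $v\in Hu$ with $v^{p^j}=1$, the Hall theorem shows that
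$$c(v)=\frac{|H:C_H(v)|_{p'}\cdot|Y\cap C_G(v)|}{d'}$$
is an integer. Sorting the solutions by their $p$-parts gives
$$p^j=\sum_v|H:C_H(v)|_p\;c(v),\tag{3}$$
where $v$ runs over representatives of the $H$-classes of such elements.

As $P$ is cyclic and $p$ is odd, the set $\Omega=\{v\in Pu\mid v^{p^j}=1\}$ equals $Uu$. We identify $P\langle u\rangle$ with its image modulo $K_0$. Since $\operatorname{Aut}P$ is abelian, $[\bar A,u]\le P$, so $\bar A$ acts on $\Omega$ by conjugation. For $v\in\Omega$, let $\varepsilon(v)$ be the $p'$-part of the length of its orbit. It divides $e$.

We claim that
$$|H:C_H(v)|_p=|v^{\bar A}|_p\qquad\text{and}\qquad c(v)\equiv\varepsilon(v)\pmod p.\tag{4}$$

*The index.* Both $H$ and $C_H(v)$ contain $Z$ and have cyclic Sylow $p$-subgroups. In each of them, the subgroups of order $p$ are conjugate and their number is $1$ modulo $p$. Thus $|H:A|$ and $|C_H(v):C_A(v)|$ are $1$ modulo $p$. Moreover,
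$$|A:C_A(v)|=|K_0:C_{K_0}(v)|\cdot|v^{\bar A}|,$$
and the first factor is $1$ modulo $p$. This proves the first part of (4) and shows that $|H:C_H(v)|_{p'}\equiv\varepsilon(v)\pmod p$.

*The other factor of $c(v)$.* The elements of $Y$ that centralise $Z$ form the set $Y_0$. Letting first $Z$ and then $v$ act, we obtain
$$|Y\cap C_G(v)|\equiv|Y_0\cap C_G(v)|\equiv|Y_0|\pmod p.$$

*The denominator.* It remains to check that $|Y_0|\equiv d'\pmod p$. Put $K_1=C_{K_0}(P)$. Then $X^P=X\cap(K_1\times P)t$, so
$$|X^P|=|X\cap K_1t|\cdot|X\cap Pt|=|X\cap K_1t|\cdot p^j.$$
Lemma 2(a) now gives $d'\equiv|X\cap K_1t|\pmod p$. The fixed points of $u$ on $X\cap K_1t$ are the elements $uy'$ with $y'\in Y_0\cap C_G(P\langle u\rangle)$. Their number is congruent to $|Y_0|$. This proves (4).

Since $0<\varepsilon(v)<p$, it follows that $c(v)\ge\varepsilon(v)$.

Elements of $\Omega$ that are conjugate under $H$ are conjugate under $A$, by the conjugacy of the subgroups of order $p$ in their centralisers. So different $\bar A$-orbits on $\Omega$ give different terms of (3). These terms already add up to at least $|\Omega|=p^j$. Hence $c(v)=\varepsilon(v)$ for all $v\in\Omega$.

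By coprime action, $E$ fixes some $v_0\in Pu$. The element $v_0^{p^j}\in P$ is fixed by $E$, so it is trivial. Thus $v_0\in\Omega$ and $c(v_0)=1$.

**Step 4: proof of (2).**

Put $C=C_H(v_0)$. The equality $c(v_0)=1$ and the Hall theorem give
$$|Y\cap Cy|=\mathrm{GCD}(n',|C|),\qquad |H:C|_{p'}\cdot\mathrm{GCD}(n',|C|)=d'.$$
By the second equality, every prime other than $p$ that divides $|H:C|$ is full. By the first equality and induction, $C$ has a normal subgroup $N'$ of order $\mathrm{GCD}(n',|C|)$.

In the rest of this step, bars over $H$, $C$, $N'$ denote images modulo $K$. Then $\bar C=C_{\bar H}(v_0)$. It is enough to show that
$$|\bar H:\bar C|\text{ is a power of }p\qquad\text{and}\qquad O_{p'}(\bar C)=1.\tag{5}$$
Indeed, (5) implies that $N'\le K\cap C$ and that $d'=|K:K\cap C|\,|N'|$ divides $|K|$, which is (2).

The group $\bar H$ has a unique minimal normal subgroup $S$, and $S$ contains the image of $Z$. If $|S|=p$, then $\bar H\cong P\rtimes E$ and $\bar C\cong C_P(v_0)\rtimes E$, so (5) holds.

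Otherwise $S$ is nonabelian simple and $C_{\bar H}(S)=1$. If $v_0$ centralises $S$, then $\bar C=\bar H$, and (5) holds again. We show that the remaining case is impossible.

The group $C$ contains an element that normalises $Z$ without centralising it. This element centralises no nontrivial element of $P$. Hence no power of $v_0$ induces a nontrivial inner automorphism of $S$.

So $p$ divides $|\operatorname{Out}S|$, and $S$ is of Lie type, say in characteristic $\ell$. As the Sylow $p$-subgroups of $S$ are cyclic, we have $\ell\ne p$, the prime $p$ does not divide $|\operatorname{Outdiag}S|$, and $S$ is not of type $D_4$ or ${}^3D_4$ when $p=3$.

By [GLS98, 2.5.12], $v_0$ therefore induces the product of an inner-diagonal automorphism and a field automorphism, the latter having the same order as the product. By the Lang–Steinberg theorem, this product is conjugate to a field automorphism. Thus $O^{\ell'}(C_S(v_0))$ is a group of the same type over a proper subfield, and its index in $C_S(v_0)$ is prime to $p$. In particular, its order is divisible by $p$.

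On the other hand, $\ell$ divides $|S:C_S(v_0)|$, so $\ell$ is full. Hence the $p'$-group $\bar N'$ contains $O^{\ell'}(C_S(v_0))$. This contradiction completes the proof. ∎

## 3. Proof of Theorem 2

Let $L$ be the subgroup generated by the coefficients, and put $F=L*F(x_1,\dots,x_m)$. Let $F_0$ be the kernel of the map $F\to\mathbb Z/n\mathbb Z$ given by the exponent sum of $x_1$. It contains the left-hand sides of all the equations.

A solution $(a_1,\dots,a_m)$ defines a homomorphism $\varphi$ from $F$ to the ambient group. Let $D\le C$ be the centraliser of $\varphi(F_0)$.

The homomorphisms that agree with $\varphi$ on $F_0$ correspond to the tuples $(a_1h,a_2,\dots,a_m)$ with $h\in D$ and $(a_1h)^n=a_1^n$. All these tuples are solutions. The element $a_1$ normalises $D$, and $a_1^n$ centralises it. So the admissible elements $h$ correspond to the solutions to $x^n=1$ in a coset of $D$ in the semidirect product of $D$ and $\mathbb Z/n\mathbb Z$. Their number $k$ is a multiple of $\mathrm{GCD}(n,|D|)$.

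The restriction of $\varphi$ to $F_0$ has $|C:D|$ conjugates under $C$. We have therefore found $|C:D|\,k$ solutions, and this is a positive multiple of $d$. Hence there are no other solutions, and $k=\mathrm{GCD}(n,|D|)$.

The parity hypothesis shows that $k$ or $|D|/k$ is odd. By Theorem 1, the admissible elements $h$ form a normal subgroup $N$ of $D$, which is normalised by $a_1$. ∎

## 4. Crossed homomorphisms

Let a cyclic group $\langle t\rangle$ of order $n$ act on a finite group $B$. The map $\alpha\mapsto t\alpha(t)$ is a bijection from the crossed homomorphisms $\langle t\rangle\to B$ to the solutions to $x^n=1$ in the coset $tB$ of the semidirect product. Theorem 1 thus takes the following form.

**Theorem 3.** *Suppose that a cyclic group $\langle t\rangle$ of order $n$ has exactly $d=\mathrm{GCD}(n,|B|)$ crossed homomorphisms to $B$. Then their values at $t$ form a normal subgroup of $B$, unless $d$ and $|B|/d$ are both even and the Sylow 2-subgroups of $B$ are dihedral, semidihedral, or generalised quaternion.*

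## 5. Proof of the main theorem

### Reduction to simple groups

We use induction on $|H|$. Let $X$ be the set of $\pi$-elements of $Ht$, and let $M$ be a minimal normal subgroup of $G=H\langle t\rangle$ contained in $H$.

Suppose that $M\ne H$. Every $\pi$-element of $(H/M)t$ lifts to an element of $X$. Counting $X$ by cosets of $M$ shows that $r(H/M,t)=1$ and that $r(M,x)=1$ for all $x\in X$. By induction, $\langle X\rangle M/M$ is a $\pi$-group, and $M$ is either a $\pi$-group or a $\pi'$-group.

In the first case we are done. In the second case, $x$ is the only $\pi$-element of $Mx$, so every $x\in X$ centralises $M$. Then $\langle X\rangle$ is the direct product of a $\pi$-group and a $\pi'$-group. Being generated by $\pi$-elements, it is a $\pi$-group.

Now let $M=H$. The assertion is clear if $H$ is a $\pi$-group or a $\pi'$-group. Otherwise $H=S^k$, where $S$ is nonabelian simple, its order is divisible by primes from both $\pi$ and $\pi'$, and $t$ permutes the factors transitively.

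An element $x\in Ht$ is a $\pi$-element if and only if $x^k$ induces a $\pi$-automorphism of the first factor. As $x$ varies, this automorphism is uniformly distributed over a coset of $S$ in $\operatorname{Aut}S$. Hence
$$r(H,t)=|S|_{\pi'}^{\,k-1}\,r(S,t^k),$$
so $k=1$, and we may assume that $t\in\operatorname{Aut}S$.

If $t$ is inner, the Iiyori–Yamaki theorem gives a contradiction. So let $t$ be outer. Put $m=|S|_{\pi'}>1$, and let $\varpi$ be the proportion of $\pi$-elements in $St$. We assume that $\varpi=1/m$ and seek a contradiction.

Let $q$ be a prime divisor of $m$, and let $Q$ be a Sylow $q$-subgroup of $S$. The group $Q$ acts on $X$, and $q\nmid|X|$. Therefore
$$\text{some $\pi$-element of $St$ centralises }Q.\tag{6}$$

We regard $A_6$ as $\mathrm{PSL}_2(9)$, and treat the Tits group with the sporadic groups.

### Alternating groups

Let $S=A_k$, where $k\neq6$. Then $St$ consists of the odd permutations, and $2\in\pi$. The centraliser in $S_k$ of a Sylow $q$-subgroup $Q$ is $Z(Q)\times S_{k\bmod q}$. By (6), no prime divisor $q$ of $m$ divides $k$ or $k-1$.

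Let $l$ be the even one of these two numbers. The $l$-cycles are odd $\pi$-elements, so $\varpi\ge2/l\ge2/k$. But $m\ge q\lfloor k/q\rfloor>k/2$, a contradiction.

### Sporadic groups

Here $|\operatorname{Out}S|=2$ and $2\in\pi$. Let $q$ be a prime divisor of $m$.

By (6), some class outside $S$ has size prime to $q$. The central characters of the two linear characters of $S\langle t\rangle$ differ modulo $q$ on this class, so these characters lie in different $q$-blocks. By block orthogonality, $S$ and $St$ contain equally many $q$-regular elements.

If $m$ is a prime power, then $r(S,1)=r(S,t)=1$, contrary to the Iiyori–Yamaki theorem.

If $|S|_q=q$, then the proportion of $q$-singular elements in $S$ is $(q-1)/(eq)$. Here $e=|N_S(Q):C_S(Q)|$, and $e\ge2$ by Burnside's theorem. So if $m=qq'$ is a product of two primes, then
$$\varpi\ge\frac1{2q}+\frac1{2q'}>\frac1m.$$

In all other cases, the order of $S$ shows that $m\ge m_0$, where $m_0$ is as follows.

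| $S$ | $M_{12}$ | $M_{22}$ | $J_2$ | $J_3$ | $HS$ | $McL$ | $Suz$ |
|---|---|---|---|---|---|---|---|
| $m_0$ | 135 | 45 | 175 | 1215 | 63 | 875 | 175 |

| $S$ | $He$ | $O'N$ | $HN$ | $Fi_{22}$ | $Fi_{24}'$ | ${}^2F_4(2)'$ |
|---|---|---|---|---|---|---|
| $m_0$ | 425 | 405 | 1463 | 175 | 275 | 325 |

By [ATLAS], each of these groups has an outer automorphism $x$ of order 4, 8, or 16 with $|C_S(x)|<m_0$. The class of $x$ alone gives $\varpi>1/m$.

### Groups of Lie type

Let $p$ be the defining characteristic, and suppose first that $p\notin\pi$. By (6), a nontrivial $p'$-automorphism $x$ centralises a Sylow $p$-subgroup $Q$ of $S$. The centraliser of $Q$ in $S\langle x\rangle$ is then $Z(Q)\times\langle x\rangle$. This is impossible, because its generalised Fitting subgroup must be a $p$-group [GLS98, 3.1.4].

So $p\in\pi$. We compute $\varpi$ by means of tori.

Let $\mathbf G$ be a linear algebraic group over $\overline{\mathbb F}_p$ with reductive identity component $\mathbf G^\circ$. Let $F$ be a Steinberg endomorphism of $\mathbf G$, and let $\mathbf Y$ be an $F$-stable coset of $\mathbf G^\circ$. A *Borel pair* $(\mathbf B,\mathbf T)$ consists of a Borel subgroup of $\mathbf G^\circ$ and a maximal torus of it. The elements of $\mathbf Y$ that normalise a given Borel pair form a coset of $\mathbf T$. We call it a *Cartan coset*.

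**Torus lemma.** *Let $f$ be a function on $\mathbf Y^F$ that depends only on the semisimple part of its argument. Then*
$$\sum_{y\in\mathbf Y^F}f(y)=\sum_{\mathbf C}\ \sum_{y\in\mathbf C^F}f(y),$$
*where $\mathbf C$ runs over the $F$-stable Cartan cosets.*

*Moreover, let $\mathbf Ty$ be one such coset, and let $W^y$ be the centraliser of $y$ in the Weyl group. If $f$ is invariant under conjugation by $(\mathbf G^\circ)^F$, then its mean on $\mathbf Y^F$ is the average, over $w\in W^y$, of its means on the cosets obtained from $\mathbf Ty$ by twisting with $w$.*

For connected groups, such formulas go back to Steinberg [St68] and Lehrer [Leh92]. For disconnected groups, see Digne and Michel [DM94]. We prove the form we need in Section 7.

**The setting.** Write $S=\mathbf X^\sigma/Z(\mathbf X)^\sigma$, where $\mathbf X$ is simple and simply connected. Fix a pinning of $\mathbf X$ with torus $\mathbf T$. Let $\psi$ be the $p$-power field endomorphism, or its square root for types $B_2$, $F_4$ with $p=2$ and $G_2$ with $p=3$.

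A *standard* map is the product of a graph automorphism and a power $\psi^i$. We call $i$ its *degree*. Standard maps are automorphisms of the abstract group $\mathbf X$, and $\sigma$ is standard.

By [GLS98, 2.5.1], the coset $St$ contains an automorphism induced by a map $\tau=\operatorname{inn}(g)\tau_0$. Here $g\in\mathbf T$, the map $\tau_0$ is standard, and both $\tau$ and $\tau_0$ commute with $\sigma$. The group $\langle\sigma,\tau\rangle/\langle\sigma\rangle$ is finite. Replacing $\tau$ by a suitable power, we may assume that it is a $\pi$-group.

**Descent.** The following argument is Shintani descent for two commuting endomorphisms (cf. [Har21]).

Let $\mathbb Z^2$ act on $\mathbf X$ so that a basis $a,b$ acts as $\sigma,\tau$. Choose another basis $a',b'$ acting as $\rho,\gamma$, where $\rho$ has positive degree and $\gamma$ has degree zero. Then $\rho$ is a Steinberg endomorphism, and $\gamma$ is an algebraic automorphism of finite order.

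Put $e=\deg\sigma/\deg\rho$. The order of $\langle\sigma,\tau\rangle/\langle\sigma\rangle$ is $e$ times the order of $\gamma$, so both of these are $\pi$-numbers.

Consider the homomorphic sections $\phi\colon\mathbb Z^2\to\mathbf X\rtimes\mathbb Z^2$ up to $\mathbf X$-conjugacy. By the Lang–Steinberg theorem, we can arrange that $\phi(a)=a$. So these classes correspond to the $\mathbf X^\sigma$-classes in the coset $\mathbf X^\sigma b$. In the same way, they correspond to the $\mathbf X^\rho$-classes in $\mathbf X^\rho b'$. Both correspondences preserve stabilisers. Hence a conjugation-invariant property of sections holds in the same proportion of each coset.

Call $\phi$ *good* if $\phi(b')$ induces an automorphism of $\mathbf X$ whose order $N$ is a $\pi$-number. In this case the subgroup $\langle a,Nb'\rangle$, which has index $eN$, acts trivially via $\phi$ on the fixed points of $\phi(a)$. So $\phi(b)$ induces a $\pi$-automorphism of this group of fixed points. Therefore
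$$\varpi\ge\varpi',$$
where $\varpi'$ is the proportion of elements $y$ in the coset $\mathbf X^\rho\gamma\subseteq\mathbf X\rtimes\langle\gamma\rangle$ such that $y_{\pi'}\in Z(\mathbf X)$. Since $p\in\pi$, this condition depends only on the semisimple part of $y$.

**Counting.** Let $\rho_0$ and $\gamma_0$ be the standard parts of $\rho$ and $\gamma$. They commute, and they act on $\mathbf T$ and on the Weyl group $W$ as $\rho$ and $\gamma$ do. Put
$$Z_0=Z(\mathbf X)^{\langle\rho_0,\gamma_0\rangle},\qquad T_w=\{z\in\mathbf T\mid \gamma_0(z)=z=w\rho_0(z)\}\quad(w\in W^{\gamma_0}).$$

Consider the rational points of the Cartan coset obtained from $\mathbf T\gamma$ by twisting with $w$. They form a coset $Ty_0$ of a finite abelian group $T$. We may take $y_0$ to be a $\pi$-element, and $C_T(y_0)\cong T_w$.

Let $T'$ be the Hall $\pi'$-subgroup of $T$. Then $T'=C_{T'}(y_0)\times[T',y_0]$, so $y_{\pi'}$ is uniformly distributed over $C_{T'}(y_0)$ as $y$ runs over $Ty_0$. The torus lemma gives
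$$\varpi'=\frac{|Z_0|_{\pi'}}{|W^{\gamma_0}|}\sum_{w\in W^{\gamma_0}}\frac1{|T_w|_{\pi'}}.$$

The group $\mathbf L=\mathbf X^{\gamma_0}$ is connected, with maximal torus $\mathbf T^{\gamma_0}$ and Weyl group $W^{\gamma_0}$ ([St68], §8; [GLS98, 1.15.2]). Put $L=\mathbf L^{\rho_0}$. By the torus lemma for $\mathbf L$, the average of $1/|T_w|_{\pi'}$ is the proportion of $\pi$-elements in $L$.

Since $\sigma\in\langle\rho_0,\gamma_0\rangle$, the group $L/Z_0$ embeds in $S$. We obtain
$$1=m\varpi\ \ge\ m\varpi'=r(L,1)\cdot|S:L/Z_0|_{\pi'}.$$
Both factors on the right are therefore equal to one. By the Iiyori–Yamaki theorem, $L$ has a normal Hall $\pi$-subgroup, and this subgroup contains all $p$-elements.

If $\gamma_0$ has order 1 or 3, then $\mathbf L$ is simply connected, and the $p$-elements generate $L$ [St68, 12.4]. If $\gamma_0$ has order 2, then $\mathbf L$ is of type $B_k$, $C_k$, or $F_4$. The $p$-elements then generate a subgroup of index at most two, and $2\in\pi$.

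In all cases $L$ is a $\pi$-group. Hence $m=|L/Z_0|_{\pi'}=1$. This contradiction proves the main theorem. ∎

## 6. Open questions

The counterexamples in the introduction come from $\mathrm{PGL}_2(q)$.

**Question 1.** *Suppose that a coset of $H$ contains exactly $\mathrm{GCD}(n,|H|)$ solutions to $x^n=1$ and that they do not form a coset of a subgroup. Must $H$ have a normal section $\mathrm{PSL}_2(q)$, with $q$ odd, on which the coset induces outer automorphisms?*

The questions of [AsYo93] and [BKV19] concern the modulus $\mathrm{GCD}(|F/F'|,|B|)$ for crossed homomorphisms $F\to B$. The case of equality is of interest here too.

**Question 2.** *What is the analogue of Theorem 3 for a noncyclic finite abelian group $F$ and this modulus?*

**Question 3.** *Can the main theorem be deduced from the Iiyori–Yamaki theorem without further use of the classification?*

## 7. Proof of the torus lemma

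We use two facts ([St68], §§7–8; [DM94], Theorem 1.8).

(i) Every element of $\mathbf G$ normalises a Borel subgroup of $\mathbf G^\circ$. A semisimple element that normalises a Borel subgroup normalises a maximal torus of it.

(ii) Let $y$ normalise a Borel pair $(\mathbf B,\mathbf T)$, and put $\mathbf M=C_{\mathbf G^\circ}(y)^\circ$. Then $\mathbf M$ is reductive, $(\mathbf B\cap\mathbf M,\mathbf T\cap\mathbf M)$ is a Borel pair of $\mathbf M$, and $\mathbf T=C_{\mathbf G^\circ}(\mathbf T\cap\mathbf M)$.

**The total count.** The group $\mathbf G^\circ$ acts transitively on the Cartan cosets. The stabiliser of $\mathbf Ty$ has identity component $\mathbf T$ and component group $W^y$.

By the Lang–Steinberg theorem, the $(\mathbf G^\circ)^F$-orbits of $F$-stable Cartan cosets correspond to the $F$-classes of $W^y$. For the orbit corresponding to $w$, the sum of the numbers $|\mathbf C^F|$ is $|\mathbf Y^F|$ divided by the order of the $F$-centraliser of $w$. This proves the formula for $f=1$. It also shows that the second assertion of the lemma follows from the first.

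**Passing to centralisers.** By (ii), if $y$ normalises a Borel pair, then the Cartan cosets through $y$ correspond bijectively to the maximal tori of $C_{\mathbf G^\circ}(y)^\circ$.

Let $s$ be the semisimple part of $y$, and put $\mathbf M=C_{\mathbf G^\circ}(s)^\circ$. We claim that $y$ normalises a Borel pair of $\mathbf G^\circ$ if and only if it normalises a Borel pair of $\mathbf M$. The forward implication follows from (ii), since $s$ is a power of $y$.

Conversely, let $y$ normalise a Borel pair $(\mathbf B_1,\mathbf T_1)$ of $\mathbf M$. By (i), there is a Borel pair $(\mathbf B,\mathbf T)$ of $\mathbf G^\circ$ such that $y$ normalises $\mathbf B$ and $s$ normalises $\mathbf T$. Choose $g\in\mathbf M$ with
$$\mathbf B^g\cap\mathbf M=\mathbf B_1,\qquad \mathbf T^g\cap\mathbf M=\mathbf T_1.$$

The torus $\mathbf T^g$ is the centraliser of $\mathbf T_1$, so $y$ normalises it. The subgroups $\mathbf B^g$ and $\mathbf B^{gy}$ are $\mathbf M$-conjugate and meet $\mathbf M$ in the same Borel subgroup, so they coincide. This proves the claim.

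Since $C_{\mathbf G^\circ}(y)^\circ=C_{\mathbf M}(y)^\circ$, the number of $F$-stable Cartan cosets through an element $y\in\mathbf Y^F$ is the same in $\mathbf Y$ as in $\mathbf My$.

**Induction on dimension.** It suffices to consider the characteristic function of the set of elements with a given semisimple part $s$. Let $\delta(s)$ be the difference between the two sides of the formula for this function.

If $s$ does not centralise $\mathbf G^\circ$, then $\dim\mathbf M<\dim\mathbf G^\circ$. Applying the induction hypothesis to the $F$-stable cosets of $\mathbf M$ in $C_{\mathbf G}(s)\cap\mathbf Y$, we obtain $\delta(s)=0$.

Now let $s$ and $s'$ be semisimple parts of elements of $\mathbf Y^F$, and suppose that both centralise $\mathbf G^\circ$. Each then centralises $\mathbf Y$, so $z=s's^{-1}$ is an $F$-fixed element of $Z(\mathbf G^\circ)$ that commutes with $\mathbf Y$. Multiplication by $z$ preserves every Cartan coset, and it takes the elements with semisimple part $s$ to those with semisimple part $s'$. Hence $\delta(s)=\delta(s')$.

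The sum of all the numbers $\delta(s)$ is zero, by the case $f=1$. So they all vanish. ∎

## References

[AsYo93] T. Asai, T. Yoshida, $|\mathrm{Hom}(A,G)|$, II, J. Algebra, 160 (1993), 273–285.

[ATLAS] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, Atlas of Finite Groups, Oxford University Press, 1985.

[Ber08] Y. Berkovich, Groups of Prime Power Order, Vol. 1, de Gruyter, 2008.

[BKV19] E. K. Brusyanskaya, A. A. Klyachko, A. V. Vasil'ev, What do Frobenius's, Solomon's, and Iwasaki's theorems on divisibility in groups have in common?, Pacific J. Math., 302 (2019), 437–452. arXiv:1806.08870.

[Bra69] R. Brauer, On a theorem of Frobenius, Amer. Math. Monthly, 76 (1969), 12–15.

[DM94] F. Digne, J. Michel, Groupes réductifs non connexes, Ann. Sci. École Norm. Sup. (4), 27 (1994), 345–406.

[Frob95] F. G. Frobenius, Verallgemeinerung des Sylow'schen Satzes, Sitzungsber. Königl. Preuß. Akad. Wiss. Berlin (1895), 981–993.

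[GLS98] D. Gorenstein, R. Lyons, R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.

[Hall36] Ph. Hall, On a theorem of Frobenius, Proc. London Math. Soc., 40 (1936), 468–501.

[Har21] S. Harper, Shintani descent, simple groups and spread, J. Algebra, 578 (2021), 319–355.

[IiYa91] N. Iiyori, H. Yamaki, On a conjecture of Frobenius, Bull. Amer. Math. Soc., 25 (1991), 413–416.

[KM17] A. A. Klyachko, A. A. Mkrtchyan, Strange divisibility in groups and rings, Arch. Math., 108 (2017), 441–451.

[Leh92] G. I. Lehrer, Rational tori, semisimple orbits and the topology of hyperplane complements, Comment. Math. Helv., 67 (1992), 226–251.

[MuTa04] M. Murai, Y. Takegahara, Hall's relations in finite groups, J. Algebra, 271 (2004), 312–326.

[St68] R. Steinberg, Endomorphisms of Linear Algebraic Groups, Mem. Amer. Math. Soc., 80, 1968.

[Zem54] R. Zemlin, On a conjecture arising from a theorem of Frobenius, Ph.D. thesis, Ohio State University, 1954.
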